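\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title{On the Minkowski inequality in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\HH^{n+1}$ be a bounded open set with smooth boundary $\Sigma$ and let $f$ be the hyperbolic cosine of the distance to a point $p$. We prove that
$$
\int_\Sigma f\,|H|-n\,(n+1)\int_\Omega f\geq n\,|S^n|^{1/n}\,|\Sigma|^{(n-1)/n}
$$
provided that $n=2$ or that $|\Sigma|\geq|S^n|$, with equality only for geodesic balls centered at $p$. This removes the assumption of star-shapedness from the Minkowski inequality of Brendle, Hung, and Wang for all surfaces in $\HH^3$ and for all large hypersurfaces in every dimension.
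\end{abstract}
\maketitle

\section{Introduction}
Let $n\geq2$ be an integer, $p$ a point in hyperbolic space $\HH^{n+1}$, and $f=\cosh\operatorname{dist}(p,\,\cdot\,)$. By a domain, we mean a non-empty bounded open set with smooth boundary. It need not be connected. Given a domain $\Omega\subset\HH^{n+1}$ with boundary $\Sigma$, let
$$
Q(\Omega)=\int_\Sigma f\,|H|-n\,(n+1)\int_\Omega f
$$
where $H$ is the sum of the principal curvatures of $\Sigma$ with respect to the outward unit normal $\nu$. We write $|\Sigma|$ for the area of $\Sigma$, $S^n$ for the Euclidean unit sphere, and
$$
F(a)=n\,|S^n|^{1/n}\,a^{(n-1)/n}.
$$

This paper is about the Minkowski inequality
\begin{equation}\label{hyperbolic}
Q(\Omega)\geq F(|\Sigma|),
\end{equation}
which is an equality for geodesic balls centered at $p$. For domains that shrink to $p$, \eqref{hyperbolic} turns into its Euclidean counterpart
\begin{equation}\label{euclidean}
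\int_\Sigma|H|\geq F(|\Sigma|)\qquad\text{for }\Sigma\subset\R^{n+1}.
\end{equation}

Inequality \eqref{euclidean} goes back to H.~Minkowski \cite{Minkowski} in the case of convex surfaces. It has been extended to star-shaped mean-convex hypersurfaces by P.~Guan and J.~Li \cite{GuanLi} and to outward-minimizing hypersurfaces by G.~Huisken; see \cite{GuanLi,FreireSchwartz,AFM}. O.~Chodosh, M.~Eichmair, and T.~Koerber \cite[Theorem 3]{CEK} have shown that $|H|$ cannot be replaced by $H$, even near the round sphere, and have conjectured that \eqref{euclidean} holds for all mean-convex surfaces in $\R^3$; see \cite[Conjecture 9]{CEK}. This has very recently been confirmed by M.~Fogagnolo and L.~Mazzieri \cite{FM} and by J.~Li and X.~Li \cite{LiLi}; see also \cite{MeanWidth}.

\begin{theorem}[\cite{FM,LiLi}]\label{R3}
Inequality \eqref{euclidean} holds for the boundary of every domain in $\R^3$.
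\end{theorem}

The proofs of Theorem \ref{R3} bound the circumradius in terms of the total mean curvature. Thin needles show that there is no such bound when $n\geq3$. In these dimensions, \eqref{euclidean} is open even for mean-convex hypersurfaces; see \cite[\S1]{FM}. The isoperimetric inequality of S.~Brendle \cite{Brendle} gives \eqref{euclidean} with a smaller constant.

In hyperbolic space, S.~Brendle, P.-K.~Hung, and M.-T.~Wang have obtained the following result.

\begin{theorem}[\cite{BHW}]\label{BHW}
Inequality \eqref{hyperbolic} holds if $H>0$ and $\Sigma$ is star-shaped with respect to $p$.
\end{theorem}

B.~Harvie \cite{Harvie} has extended Theorem \ref{BHW} to outward-minimizing domains when $n\leq6$. Our main result requires no assumption on the shape, the topology, or the sign of the mean curvature of $\Sigma$.

\begin{theorem}\label{main}
Let $\Omega\subset\HH^{n+1}$ be a domain with boundary $\Sigma$. Suppose that one of the following holds.
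\begin{itemize}
\item[$\circ$] $n=2$
\item[$\circ$] $n\geq3$ and $|\Sigma|\geq|S^n|$
\end{itemize}
Then $Q(\Omega)\geq F(|\Sigma|)$, with equality if and only if $\Omega$ is a geodesic ball centered at $p$.
\end{theorem}

In particular, the hyperbolic analogue of \cite[Conjecture 9]{CEK} is true: every closed embedded mean-convex surface $\Sigma=\partial\Omega\subset\HH^3$ satisfies
$$
\int_\Sigma f\,H-6\int_\Omega f\geq\sqrt{16\,\pi\,|\Sigma|}.
$$
By scaling, Theorem \ref{main} contains Theorem \ref{R3}, and the examples in \cite{CEK} show that the absolute value cannot be dropped. In every higher dimension, Theorem \ref{main} covers all mean-convex hypersurfaces whose area is at least that of a geodesic sphere of radius $\operatorname{arsinh}1$.

\begin{remark}
We do not prove \eqref{hyperbolic} when $n\geq3$ and $|\Sigma|$ is small. That case would imply \eqref{euclidean} in $\R^{n+1}$, which remains open.
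\end{remark}

\begin{remark}
View $\HH^3$ as the unit hyperboloid in Minkowski spacetime, with position vector $x$. If $H\geq0$, then $Q(\Omega)=-\int_\Sigma\langle J,p\rangle$ where $J=H\,x-2\,\nu$ is the dual mean curvature vector of $\Sigma$. Thus, Theorem \ref{main} establishes the Gibbons-Penrose inequality for all closed embedded mean-convex surfaces in a hyperboloid and all time directions; cp.~\cite{BrendleWang}.
\end{remark}

\begin{remark}
L.~de Lima and F.~Gir\~ao \cite{deLimaGirao} have proven the related inequality
$$
\int_\Sigma f\,H\geq F(|\Sigma|)+n\,|S^n|^{-1/n}\,|\Sigma|^{(n+1)/n}
$$
for star-shaped mean-convex hypersurfaces. It has no extension like Theorem \ref{main}. Indeed, for a union of $k$ thin concentric shells near a fixed sphere, $\int_\Sigma f\,|H|$ and $|\Sigma|$ both grow linearly in $k$.
\end{remark}

The proof of Theorem \ref{main} proceeds as follows. Let $\Omega^*$ be the strictly minimizing hull of $\Omega$, $\Sigma^*$ its boundary, and $R$ its circumradius. We show that
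\begin{align}
Q(\Omega)&\geq Q(\Omega^*)+n\,\coth R\;(|\Sigma|-|\Sigma^*|),\label{step1}\\
Q(\Omega^*)&\geq F(|\Sigma^*|),\qquad\text{and}\label{step2}\\
Q(\Omega^*)&\geq4\,\pi\,\tanh R\qquad\text{if $n=2$ and $\Omega$ is connected;}\label{step3}
\end{align}
see Propositions \ref{comparison}, \ref{hull inequality}, and \ref{radius}. This scheme is modeled on \cite{FM,MeanWidth}, where the analogue of \eqref{step1} is obtained from dilations. Hyperbolic space has no dilations. The first variation formula only compares weighted areas of $\Sigma$ and $\Sigma^*$, and the hull does not minimize these. We recover the area by cutting along the level sets of the weight, and the error is absorbed by the volume term in $Q$. Since $\coth R>1$, no bound for $R$ is needed when $\Sigma$ is large. This is why the argument works in every dimension.

For $n\leq6$, \eqref{step2} is essentially the result in \cite{Harvie}. We give a different proof. It uses the monotone quantity from \cite{BHW} along the weak inverse mean curvature flow of G.~Huisken and T.~Ilmanen \cite{HI}; see also \cite{FreireSchwartz,Wei}. In place of the Heintze-Karcher inequality and the asymptotic analysis in \cite{BHW}, we use the Euclidean isoperimetric inequality. As a consequence, no regularity of the flow is required. Finally, \eqref{step3} rests on a weighted hyperbolic version of the mean width estimate of P.~Topping \cite{Topping}. We prove it by sweeping $\Omega^*$ along Lorentz boosts.

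\section{Comparison with the hull}
Throughout, $\Omega\subset\HH^{n+1}$ is a domain with boundary $\Sigma$. We use the functions $f_q=\cosh\operatorname{dist}(q,\,\cdot\,)$ from Appendix \ref{appendix hyperbolic} and the hull $\Omega^*$ with boundary $\Sigma^*$ and mean curvature $H^*$ from Appendix \ref{appendix flow}. Let
$$
Q(\Omega^*)=\int_{\Sigma^*}f\,H^*-n\,(n+1)\int_{\Omega^*}f
$$
and let $R$ be the radius of the smallest closed ball that contains $\Omega^*$. Note that $|\Sigma^*|\leq|\Sigma|$.

\begin{lemma}\label{layer cake}
For every $q\in\HH^{n+1}$,
$$
\int_\Sigma f_q-\int_{\Sigma^*}f_q\geq|\Sigma|-|\Sigma^*|-\int_{\Omega^*\setminus\Omega}|\nabla f_q|.
$$
\end{lemma}
\begin{proof}
Let $t>1$ be such that $|\Sigma^*\cap\{f_q=t\}|=0$. This excludes at most countably many $t$. The set $\Omega\cup(\Omega^*\cap\{f_q<t\})$ contains $\Omega$. Up to a null set, its boundary is contained in
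$$
(\Sigma^*\cap\{f_q<t\})\cup(\Sigma\cap\{f_q>t\})\cup((\Omega^*\setminus\Omega)\cap\{f_q=t\}).
$$
Since $\Omega^*$ has least perimeter among all bounded sets that contain $\Omega$,
$$
|\Sigma^*\cap\{f_q>t\}|\leq|\Sigma\cap\{f_q>t\}|+|(\Omega^*\setminus\Omega)\cap\{f_q=t\}|.
$$
Integrating over $t\in(1,\infty)$ and using the coarea formula, we obtain
$$
\int_{\Sigma^*}(f_q-1)\leq\int_\Sigma(f_q-1)+\int_{\Omega^*\setminus\Omega}|\nabla f_q|.\qedhere
$$
\end{proof}

\begin{proposition}\label{comparison}
There holds
$$
Q(\Omega)\geq Q(\Omega^*)+n\,\coth R\;(|\Sigma|-|\Sigma^*|)+n^2\int_{\Omega^*\setminus\Omega}f.
$$
\end{proposition}
\begin{proof}
Let $\rho=\tanh R$. By Lemma \ref{center}, there is $q\in\HH^{n+1}$ with $|\nabla f_q|\leq\rho\,f$ on the closure of $\Omega^*$. By \eqref{hessian}, the tangential divergence of $\nabla f_q$ along any hypersurface is $n\,f_q$. We apply the first variation formula on $\Sigma$ and on $\Sigma^*$; see \eqref{first variation}. The contributions from $\Sigma\cap\Sigma^*$ cancel, so that
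$$
n\int_\Sigma f_q-n\int_{\Sigma^*}f_q=\int_{\Sigma\setminus\Sigma^*}H\,\partial_\nu f_q\leq\rho\int_{\Sigma\setminus\Sigma^*}f\,|H|.
$$
In conjunction with Lemma \ref{layer cake},
$$
\int_{\Sigma\setminus\Sigma^*}f\,|H|\geq\frac n\rho\,(|\Sigma|-|\Sigma^*|)-n\int_{\Omega^*\setminus\Omega}f.
$$
It remains to note that
$$
Q(\Omega)-Q(\Omega^*)=\int_{\Sigma\setminus\Sigma^*}f\,|H|+n\,(n+1)\int_{\Omega^*\setminus\Omega}f.\qedhere
$$
\end{proof}

\section{The inequality for the hull}
The idea to derive weighted isoperimetric inequalities by projecting the hyperboloid to Euclidean space appears in the work of H.~Li and B.~Xu \cite{LiXu}.

\begin{lemma}\label{isoperimetric}
Let $E\subset\HH^{n+1}$ be a bounded set of finite perimeter and $V=(n+1)\int_Ef$. Then
$$
n\left(\int_{\partial E}f\right)^2\geq V\,\big(n\,V+F(|\partial E|)\big).
$$
\end{lemma}
\begin{proof}
The projection $x\mapsto x'$ from Appendix \ref{appendix hyperbolic} pulls the Euclidean metric back to $g+df\otimes df$. Since $1+|\nabla f|^2=f^2$, the image of $E$ has volume $V/(n+1)$ and perimeter
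$$
A=\int_{\partial E}\sqrt{f^2-(\partial_\nu f)^2}\geq|\partial E|.
$$
By the Euclidean isoperimetric inequality, $|S^n|^{1/n}\,V\leq A^{(n+1)/n}$. Thus, $n\,A^2\geq V\,F(A)\geq V\,F(|\partial E|)$. Moreover, $V=\int_{\partial E}\partial_\nu f$ by \eqref{hessian}. The triangle inequality in $\R^2$ gives $(\int_{\partial E}f)^2\geq A^2+V^2$, which completes the proof.
\end{proof}

Recall the weak inverse mean curvature flow $u$ and the sets $\Omega_t$ and $\Sigma_t$ from Appendix \ref{appendix flow}. For almost every $t>0$, let
$$
M(t)=\int_{\Sigma_t}f\,|\nabla u|\qquad\text{and}\qquad V(t)=(n+1)\int_{\Omega_t}f=\int_{\Sigma_t}\partial_\nu f.
$$
Differential inequalities for these functions are understood in the sense of distributions on $(0,\infty)$.

\begin{lemma}\label{evolution}
There holds $M'\leq\frac{n-1}{n}\,M+2\,V$.
\end{lemma}
\begin{proof}
Let $\phi\in C_c^\infty(0,\infty)$ be non-negative. Let $u_i$, $\eps_i$, $W_i$, and $N_i$ be as in \eqref{regularized}. All integrals below are taken over a fixed precompact neighborhood of $\{u\in\operatorname{spt}\phi\}$ whose closure lies in $\{u>0\}$. For $i$ large, $\phi(u_i)$ has compact support in this neighborhood. We drop the index $i$ from $\eps_i$, $W_i$, $N_i$ and write $\phi=\phi(u_i)$ and $\phi'=\phi'(u_i)$.

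Let $G=\operatorname{Id}-N\otimes N$. Its eigenvalues are $1$, with multiplicity $n$, and $\eps^2/W^2$. The endomorphism $S=\nabla N=W^{-1}\,G\,\nabla^2u_i$ has trace $W$ and is conjugate, by $G^{1/2}$, to a symmetric endomorphism $\tilde S$. Expanding $|\tilde S-n^{-1}\,W\,G|^2\geq0$, we obtain
\begin{equation}\label{trace}
\tr S^2\geq\frac{W^2}{n}-\frac2n\,W\,\langle N,\nabla_NN\rangle-\eps^2.
\end{equation}
Since $|N|^2=1-\eps^2/W^2$ and $\dv N=W$, we have
$$
W\,\langle N,\nabla_NN\rangle=\eps^2-\dv(\eps^2\,W^{-1}\,N).
$$
Note that $\eps^2\,W^{-1}\leq\eps$. Hence, the integrals of $W\,\langle N,\nabla_NN\rangle$ against $\phi\,f$ and $\phi'\,f$ are $O(\eps)$.

Since $\operatorname{Ric}=-n\,g$,
$$
\dv(W\,N-\nabla_NN)=W^2-\tr S^2+n\,|N|^2.
$$
We multiply by $\phi\,f$, integrate by parts, and use \eqref{trace}. This gives
\begin{equation}\label{tested}
-\int\phi'\,f\,|\nabla u_i|^2-\int\phi\,\langle\nabla f,\nabla u_i\rangle+\int\phi\,\langle\nabla f,\nabla_NN\rangle\leq\int\phi\,f\left(\frac{n-1}{n}\,W^2+n\right)+O(\eps).
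\end{equation}
Next, by \eqref{hessian},
$$
\dv(\phi\,\langle\nabla f,N\rangle\,N)=\phi'\,|N|^2\,\langle\nabla f,\nabla u_i\rangle+\phi\,f\,|N|^2+\phi\,\langle\nabla f,\nabla_NN\rangle+\phi\,\langle\nabla f,\nabla u_i\rangle.
$$
Using that $|N|^2\,\nabla u_i=\nabla u_i+O(\eps)$ and that $-\int\phi'\,\langle\nabla f,\nabla u_i\rangle=(n+1)\int\phi\,f$, we see that
$$
\int\phi\,\langle\nabla f,\nabla_NN\rangle\geq n\int\phi\,f-\int\phi\,\langle\nabla f,\nabla u_i\rangle+O(\eps).
$$
In conjunction with \eqref{tested},
$$
-\int\phi'\,f\,W^2\leq\int\phi\left(\frac{n-1}{n}\,f\,W^2+2\,\langle\nabla f,\nabla u_i\rangle\right)+O(\eps).
$$
By Lemma \ref{convergence}, we may pass to the limit $i\to\infty$. The coarea formula yields the claim.
\end{proof}

\begin{lemma}\label{initial}
As $t\searrow0$ outside a null set, $M(t)\to\int_{\Sigma^*}f\,H^*$.
\end{lemma}
\begin{proof}
We have $\Omega_t\to\Omega^*$ in $L^1$ and $|\Sigma_t|\to|\Sigma^*|$. By Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}, the integral over $\Sigma_t$ of a continuous function of $(x,\nu)$ converges to its integral over $\Sigma^*$. Let $Y$ be a smooth vector field. By \eqref{first variation} and \eqref{weak H},
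$$
\int_{\Sigma_t}|\nabla u|\,\langle Y,\nu\rangle=\int_{\Sigma_t}\dv_{\Sigma_t}Y\to\int_{\Sigma^*}H^*\,\langle Y,\nu\rangle.
$$
Since $|\nabla u|$ is locally bounded and $H^*$ is bounded, there is $c>0$ independent of $Y$ such that
$$
\limsup_{t\searrow0}\left|M(t)-\int_{\Sigma^*}f\,H^*\right|\leq c\int_{\Sigma^*}|f\,\nu-Y|.
$$
We can choose $Y$ so that the right-hand side is arbitrarily small.
\end{proof}

\begin{proposition}\label{hull inequality}
There holds $Q(\Omega^*)\geq F(|\Sigma^*|)$.
\end{proposition}
\begin{proof}
Let $F_t=F(|\Sigma_t|)=e^{(n-1)\,t/n}\,F(|\Sigma^*|)$ and $D=F_t+n\,V-M$. By \eqref{weak H} with $Y=\nabla f$ and since $|\nabla f|\leq f$,
\begin{equation}\label{positivity}
M\geq\int_{\Sigma_t}|\nabla u|\,\partial_\nu f=n\int_{\Sigma_t}f\geq n\,V.
\end{equation}
By the coarea formula, the Cauchy-Schwarz inequality, and Lemma \ref{isoperimetric},
\begin{equation}\label{volume}
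V'\geq(n+1)\int_{\Sigma_t}\frac{f}{|\nabla u|}\geq\frac{n+1}{M}\left(\int_{\Sigma_t}f\right)^2\geq\frac{n+1}{n}\,V\left(1+\frac DM\right).
\end{equation}
Using also Lemma \ref{evolution}, we obtain
$$
D'\geq\frac{n-1}{n}\,D+(n+1)\,\frac VM\,D\qquad\text{and hence}\qquad\left(\frac{D}{F_t}\right)'\geq(n+1)\,\frac VM\,\frac{D}{F_t}.
$$
Note that $0<V/M\leq1/n$ by \eqref{positivity}.

Suppose that $Q(\Omega^*)<F(|\Sigma^*|)$. By Lemma \ref{initial}, $D$ has a positive limit as $t\searrow0$. By Gr\"onwall's inequality, $D>0$ almost everywhere. Thus, by \eqref{volume}, $V/F_t$ is non-decreasing, and
$$
\frac VM\geq\frac{V}{n\,V+F_t}
$$
is bounded below by a positive constant. It follows that $D/F_t\to\infty$ as $t\to\infty$. This is incompatible with \eqref{positivity}, which says that $D\leq F_t$.
\end{proof}

\section{A width estimate}
In this section, we assume that $n=2$ and that $\Omega$ is connected. Then $\Sigma^*$ is of class $C^{1,1}$. Moreover, $\Omega^*$ is connected, since a component that does not meet $\Omega$ could be discarded to reduce the perimeter. Given $\xi\in S^2$, let
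$$
b(\xi)=\sup_{x\in\Omega^*}x'\cdot\xi-\inf_{x\in\Omega^*}x'\cdot\xi
$$
be the width of the projection of $\Omega^*$ to $\R^3$. Given $e\in S^2$, let $K_e(x)=(x'\cdot e,\,x_0\,e)$ be the Killing field that generates the boosts in the direction $e$.

\begin{lemma}\label{sweep}
For every $e\in S^2$,
$$
\int_{\Sigma^*}H^*\,\max\{\langle K_e,\nu\rangle,0\}\geq\frac12\int_{S^2\cap e^\perp}b.
$$
\end{lemma}
\begin{proof}
Given a bounded set $A\subset\HH^3$, let $P(A)$ be the infimum of $|\partial G|$ among all bounded sets $G\supset A$ of finite perimeter. Note that $P$ is monotone and invariant under isometries and that $P(\Omega^*)=|\Sigma^*|$. By the submodularity of the perimeter,
$$
P(A_1\cup A_2)+P(A_1\cap A_2)\leq P(A_1)+P(A_2).
$$
Let $\Phi_s$ be the flow of $K_e$ and
$$
E_s=\bigcup_{0\leq\sigma\leq s}\Phi_\sigma(\Omega^*).
$$
The union of $E_s$ and $\Phi_s(E_\eps)$ is $E_{s+\eps}$ and their intersection contains $\Phi_s(\Omega^*)$. Hence,
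\begin{equation}\label{increments}
P(E_{s+\eps})-P(E_s)\leq P(E_\eps)-|\Sigma^*|.
\end{equation}

Let $Y$ be a smooth, compactly supported vector field with $\langle Y,\nu\rangle>\max\{\langle K_e,\nu\rangle,0\}$ on $\Sigma^*$ and let $\Psi_s$ be its flow. If $\eps>0$ is sufficiently small and $0\leq\sigma\leq\eps$, then $\Psi_{-\eps}\circ\Phi_\sigma$ maps $\Omega^*$ into itself. Thus, $E_\eps\subset\Psi_\eps(\Omega^*)$ and, by \eqref{first variation},
$$
P(E_\eps)\leq|\Sigma^*|+\eps\int_{\Sigma^*}H^*\,\langle Y,\nu\rangle+o(\eps).
$$
We sum \eqref{increments} with $\eps=s/k$ and let $k\to\infty$. We then let $\langle Y,\nu\rangle$ converge uniformly to $\max\{\langle K_e,\nu\rangle,0\}$, which is possible since $\nu$ is continuous. We obtain that, for every $s>0$,
\begin{equation}\label{upper}
P(E_s)\leq|\Sigma^*|+s\int_{\Sigma^*}H^*\,\max\{\langle K_e,\nu\rangle,0\}.
\end{equation}

To bound $P(E_s)$ from below, we use the coordinates $(y,\tau)\in e^\perp\times\R$ given by
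$$
x_0=\sqrt{1+|y|^2}\,\cosh\tau\qquad\text{and}\qquad x'=y+\sqrt{1+|y|^2}\,\sinh\tau\;e.
$$
Note that $K_e=\partial_\tau$ and that
\begin{equation}\label{metric}
g=|dy|^2-\frac{(y\cdot dy)^2}{1+|y|^2}+(1+|y|^2)\,d\tau^2\geq\frac{|dy|^2}{1+|y|^2}+(1+|y|^2)\,d\tau^2.
\end{equation}
Let $U\subset e^\perp$ be the image of $\Omega^*$ under $y$. This set is open and connected and has width $b(\xi)$ in the direction $\xi\in S^2\cap e^\perp$. If $|\tau|<\tau_0$ on $\Omega^*$, then $E_s$ contains $U\times[\tau_0,s-\tau_0]$.

Let $G\supset E_s$ be a bounded set of finite perimeter and $G_\tau\subset e^\perp$ its slices. By \eqref{metric} and the coarea formula, $|\partial G|\geq\int L(\tau)\,d\tau$ where $L(\tau)$ is the Euclidean perimeter of $G_\tau$. If $\tau\in[\tau_0,s-\tau_0]$, then almost every line that meets $U$ meets $\partial G_\tau$ at least twice. Crofton's formula gives $L(\tau)\geq\frac12\int_{S^2\cap e^\perp}b$ for almost every such $\tau$. Thus,
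$$
P(E_s)\geq\frac{s-2\,\tau_0}{2}\int_{S^2\cap e^\perp}b.
$$
We compare with \eqref{upper} and let $s\to\infty$.
\end{proof}

\begin{proposition}\label{radius}
There holds $Q(\Omega^*)\geq4\,\pi\,\tanh R$.
\end{proposition}
\begin{proof}
Write $\nu=(\nu_0,\nu')$. Then $\nu_0=\partial_\nu f$ and $\langle K_e,\nu\rangle=(f\,\nu'-\nu_0\,x')\cdot e$. Using that $|\nu'|^2=1+\nu_0^2$, $|x'|^2=f^2-1$, and $x'\cdot\nu'=f\,\nu_0$, we find that $|f\,\nu'-\nu_0\,x'|^2=f^2-\nu_0^2$. Integrating the estimate in Lemma \ref{sweep} over $e\in S^2$ and dividing by $\pi$ gives
$$
\int_{\Sigma^*}H^*\sqrt{f^2-\nu_0^2}\geq\int_{S^2}b.
$$
By a result of J.~Linhart \cite{Linhart}, the integral over $S^2$ of the width of a bounded subset of $\R^3$ is at least $4\,\pi$ times its circumradius; see also \cite[Proposition 2.5]{FM}. In conjunction with Lemma \ref{projection},
\begin{equation}\label{width}
\int_{\Sigma^*}H^*\sqrt{f^2-\nu_0^2}\geq4\,\pi\,\sinh R.
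\end{equation}

Let $\rho=\tanh R$. By Lemma \ref{linear isoperimetric} and \eqref{first variation} with $Y=\nabla f$,
$$
6\int_{\Omega^*}f\leq2\,\rho\int_{\Sigma^*}f=\rho\int_{\Sigma^*}H^*\,\nu_0.
$$
Note that $(f-\rho\,\nu_0)^2=(1-\rho^2)\,(f^2-\nu_0^2)+(\rho\,f-\nu_0)^2$. Using that $H^*\geq0$ and \eqref{width}, we conclude that
$$
Q(\Omega^*)\geq\int_{\Sigma^*}H^*\,(f-\rho\,\nu_0)\geq4\,\pi\,\sqrt{1-\rho^2}\,\sinh R=4\,\pi\,\tanh R.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{main}}
\begin{lemma}\label{remainder}
Suppose that $|\Sigma|\geq|S^n|$ or that $n=2$ and $\Omega$ is connected. Then
$$
Q(\Omega)\geq F(|\Sigma|)+n^2\int_{\Omega^*\setminus\Omega}f.
$$
\end{lemma}
\begin{proof}
By Proposition \ref{comparison}, it suffices to show that
$$
Q(\Omega^*)+n\,\coth R\;(|\Sigma|-|\Sigma^*|)\geq F(|\Sigma|).
$$

Suppose that $|\Sigma|\geq|S^n|$. Then $n\,\coth R\geq n\geq F(|\Sigma|)/|\Sigma|$. Since $F(a)/a$ is decreasing, Proposition \ref{hull inequality} gives $Q(\Omega^*)\geq|\Sigma^*|\,F(|\Sigma|)/|\Sigma|$. The required estimate follows.

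Suppose that $n=2$ and that $\Omega$ is connected. By Proposition \ref{hull inequality} and Proposition \ref{radius},
\begin{align*}
\big(Q(\Omega^*)+2\,\coth R\;(|\Sigma|-|\Sigma^*|)\big)^2&\geq Q(\Omega^*)^2+4\,\coth R\;Q(\Omega^*)\,(|\Sigma|-|\Sigma^*|)\\
&\geq16\,\pi\,|\Sigma^*|+16\,\pi\,(|\Sigma|-|\Sigma^*|).
\end{align*}
The right-hand side equals $F(|\Sigma|)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Note that $Q$ is additive over the components of $\Omega$ and that $F$ is strictly subadditive. The inequality thus follows from Lemma \ref{remainder}, and it is strict if $n=2$ and $\Omega$ is disconnected.

Suppose that $Q(\Omega)=F(|\Sigma|)$. By Lemma \ref{remainder}, $\Omega^*=\Omega$. In particular, $H\geq0$. Consider a variation of $\Sigma$ whose normal speed $\varphi\geq0$ is compactly supported in $\{H>0\}$. It does not decrease the area, so \eqref{hyperbolic} continues to hold for small positive times. Let $h$ be the second fundamental form of $\Sigma$ and $\mathring h$ its traceless part. Since $H$ changes at the rate $-\Delta_\Sigma\varphi-(|h|^2-n)\,\varphi$ and $\Delta_\Sigma f=n\,f-H\,\partial_\nu f$, we obtain
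\begin{equation}\label{EL}
f\left(\frac{n-1}{n}\,H^2-|\mathring h|^2\right)+2\,H\,\partial_\nu f-n\,(n+1)\,f\geq F'(|\Sigma|)\,H\qquad\text{on }\{H>0\}.
\end{equation}
As $|\partial_\nu f|\leq f$, \eqref{EL} implies that $H\geq1$ on $\{H>0\}$. This set is therefore open and closed in $\Sigma$. There are no closed minimal hypersurfaces in $\HH^{n+1}$, so $H>0$ everywhere.

Let $V=(n+1)\int_\Omega f$. Since $\int_\Sigma f\,H=n\,V+F(|\Sigma|)$, the Cauchy-Schwarz inequality and Lemma \ref{isoperimetric} give $n\int_\Sigma f/H\geq V$. Dividing \eqref{EL} by $H$ and integrating, we find that
$$
\int_\Sigma\frac{f\,|\mathring h|^2}{H}\leq\frac{n-1}{n}\int_\Sigma f\,H+2\,V-(n+1)\,V-\frac{n-1}{n}\,F(|\Sigma|)=0.
$$
Hence, $\Omega$ is a disjoint union of geodesic balls. By symmetry, the functions $f_a$ with $a\perp q$ integrate to zero over a ball $B$ with center $q$ and over $\partial B$. It follows that $Q(B)=f(q)\,F(|\partial B|)$. We conclude that equality holds precisely if $\Omega$ is a single ball with center $p$.
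\end{proof}

\appendix
\section{The hyperboloid model}\label{appendix hyperbolic}
We write points of Minkowski spacetime as $x=(x_0,x')\in\R\times\R^{n+1}$ and let $\langle x,y\rangle=-x_0\,y_0+x'\cdot y'$. We identify $\HH^{n+1}$ with $\{x:\langle x,x\rangle=-1\text{ and }x_0>0\}$ such that $p=(1,0)$. Let $g$ be the induced metric and $\nabla$ its connection. Given $a\in\R\times\R^{n+1}$, let $f_a(x)=-\langle a,x\rangle$. Then
\begin{equation}\label{hessian}
\nabla^2f_a=f_a\,g\qquad\text{and}\qquad\langle\nabla f_a,\nabla f_b\rangle=f_a\,f_b+\langle a,b\rangle.
\end{equation}
If $q\in\HH^{n+1}$, then $f_q=\cosh\operatorname{dist}(q,\,\cdot\,)$. In particular, $f=f_p=x_0$.

Let $B$ be a closed ball with center $o$ and radius $R$ and let $\rho=\tanh R$. There are $\lambda\in[0,1)$ and a unit vector $e\perp o$ with $p=(1-\lambda^2)^{-1/2}\,(o+\lambda\,e)$. Let $v=f_o$ and $w=f_e$. Note that
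$$
f=(1-\lambda^2)^{-1/2}\,(v+\lambda\,w)\qquad\text{and}\qquad f^2\geq v^2-w^2\geq1
$$
and that $(1-\rho^2)\,v^2\leq1$ on $B$.

\begin{lemma}\label{center}
There is $q\in\HH^{n+1}$ such that $|\nabla f_q|\leq\rho\,f$ on $B$.
\end{lemma}
\begin{proof}
Let $\beta=1-\rho^4\,\lambda^2$ and $q=\beta^{-1/2}\,(o+\rho^2\,\lambda\,e)$. We have
$$
\beta\,f_q^2=(v+\rho^2\,\lambda\,w)^2=\rho^2\,(1-\lambda^2)\,f^2+(1-\rho^2)\,(v^2-\rho^2\,\lambda^2\,w^2).
$$
Using that $|\nabla f_q|^2=f_q^2-1$ and that $(1-\rho^4)\,f^2\geq(1-\rho^2)\,(v^2-w^2)$, we obtain
\begin{align*}
\beta\,(|\nabla f_q|^2-\rho^2\,f^2)&=(1-\rho^2)\,(v^2-\rho^2\,\lambda^2\,w^2)-\rho^2\,\lambda^2\,(1-\rho^4)\,f^2-\beta\\
&\leq(1-\rho^2\,\lambda^2)\,(1-\rho^2)\,v^2-\beta.
\end{align*}
On $B$, the right-hand side is at most $1-\rho^2\,\lambda^2-\beta\leq0$.
\end{proof}

\begin{lemma}\label{linear isoperimetric}
Let $E\subset B$ be a set of finite perimeter. Then $(n+1)\int_Ef\leq\rho\int_{\partial E}f$.
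\end{lemma}
\begin{proof}
Let $C=\cosh R$ and $Z=(1+w/C)\,\nabla v+(1-v/C)\,\nabla w$. By \eqref{hessian}, $\dv Z=(n+1)\,(v+w)$ and
$$
|Z|^2=(v+w)^2-\frac{v+w}{C}\left(2+\frac{w-v}{C}\right).
$$
Since $v\leq C$ on $B$ and $v+w>0$, it follows that $|Z|\leq\rho\,(v+w)$ on $B$. By the divergence theorem, the claimed inequality holds with $v+w$ in place of $f$. Replacing $e$ by $-e$, it also holds for $v-w$. Finally, $f$ is a positive linear combination of these two functions.
\end{proof}

\begin{lemma}\label{projection}
Suppose that $B$ is the smallest closed ball that contains a set $E$. Then $\{x':x\in E\}\subset\R^{n+1}$ has circumradius at least $\sinh R$.
\end{lemma}
\begin{proof}
By minimality, there are points $x_j=\cosh R\;o+\sinh R\;\xi_j$ in the closure of $E$, where the $\xi_j\perp o$ are unit vectors, and weights $\mu_j\geq0$ with $\sum_j\mu_j=1$ and $\sum_j\mu_j\,\xi_j=0$. Note that $|\xi_j'|\geq1$. For every $y\in\R^{n+1}$,
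$$
\sum_j\mu_j\,|x_j'-y|^2\geq\sinh^2R\,\sum_j\mu_j\,|\xi_j'|^2\geq\sinh^2R.\qedhere
$$
\end{proof}

\section{Weak inverse mean curvature flow}\label{appendix flow}
Let $\Omega\subset\HH^{n+1}$ be a domain with boundary $\Sigma$. Expanding geodesic spheres provide a proper subsolution of inverse mean curvature flow. By \cite[Theorem 3.1]{HI}, there is a proper, locally Lipschitz weak solution $u:\HH^{n+1}\to[0,\infty)$ with initial condition $\Omega$, which we extend by zero to $\Omega$. Let $\Omega_t=\{u\leq t\}$ and let $\Sigma_t$ be its reduced boundary. The strictly minimizing hull $\Omega^*$ is the interior of $\Omega_0$. It agrees with $\Omega_0$ up to a null set. The following facts are contained in \cite[\S1 and \S3]{HI} and hold in every dimension.

\begin{itemize}
\item[$\circ$] For every $t\geq0$, $\Omega_t$ minimizes $|\partial G|-\int_G|\nabla u|$ among all bounded sets $G\supset\Omega$ of finite perimeter. Consequently, $\Omega^*$ has least perimeter among these sets, and $|\Sigma_t|=e^t\,|\Sigma^*|$ where $\Sigma^*=\partial\Omega^*$.

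\item[$\circ$] $\Sigma^*$ is of class $C^{1,1}$ near $\Sigma$. Away from $\Sigma$, it is stationary and smooth outside a closed set of dimension at most $n-7$. On $\Sigma\cap\Sigma^*$, the normals of $\Sigma$ and $\Sigma^*$ agree, and their mean curvatures agree and are non-negative almost everywhere. Let $H^*=H$ on $\Sigma\cap\Sigma^*$ and $H^*=0$ on $\Sigma^*\setminus\Sigma$. For every smooth vector field $Y$,
\begin{equation}\label{first variation}
\int_{\Sigma^*}\dv_{\Sigma^*}Y=\int_{\Sigma^*}H^*\,\langle Y,\nu\rangle.
\end{equation}

\item[$\circ$] For almost every $t>0$, we have $\nabla u\neq0$ and $\nu=\nabla u/|\nabla u|$ almost everywhere on $\Sigma_t$ and, for every smooth vector field $Y$,
\begin{equation}\label{weak H}
\int_{\Sigma_t}\dv_{\Sigma_t}Y=\int_{\Sigma_t}|\nabla u|\,\langle Y,\nu\rangle.
\end{equation}

\item[$\circ$] There are $\eps_i\searrow0$ and smooth functions $u_i$, defined on sets that exhaust $\HH^{n+1}\setminus\Omega$, such that $u_i\to u$ locally uniformly, $|\nabla u_i|$ is locally uniformly bounded, and
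\begin{equation}\label{regularized}
\dv N_i=W_i\qquad\text{where}\qquad W_i=\sqrt{|\nabla u_i|^2+\eps_i^2}\qquad\text{and}\qquad N_i=W_i^{-1}\,\nabla u_i.
\end{equation}
\end{itemize}

\begin{lemma}\label{convergence}
There holds $\nabla u_i\to\nabla u$ and $W_i^2\to|\nabla u|^2$ weakly-$*$ in $L^\infty_{\mathrm{loc}}(\HH^{n+1}\setminus\bar\Omega)$.
\end{lemma}
\begin{proof}
The first statement is immediate. Let $\nu=\nabla u/|\nabla u|$ where $\nabla u\neq0$ and $\nu=0$ elsewhere. Given a non-negative $\eta\in C^\infty_c(\HH^{n+1}\setminus\bar\Omega)$, we have
$$
\int\eta\,\langle N_i,\nabla(u_i-u)\rangle=-\int(u_i-u)\,(\eta\,W_i+\langle\nabla\eta,N_i\rangle)\to0.
$$
Note that $\langle N_i,\nabla u_i\rangle=W_i+O(\eps_i)$ and $\langle N_i,\nabla u\rangle\leq|\nabla u|$. Moreover, $\liminf_{i\to\infty}\int\eta\,W_i\geq\int\eta\,|\nabla u|$ by lower semicontinuity. It follows that both $\int\eta\,W_i$ and $\int\eta\,\langle N_i,\nabla u\rangle$ converge to $\int\eta\,|\nabla u|$. Thus, $W_i\to|\nabla u|$ weakly-$*$, $W_i\to0$ locally in measure on $\{\nabla u=0\}$, and $N_i\to\nu$ locally in measure on $\{\nabla u\neq0\}$. In particular, $W_i\,|N_i-\nu|\to0$ in $L^1_{\mathrm{loc}}$.

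By \eqref{regularized}, $\dv(W_i\,(\operatorname{Id}-N_i\otimes N_i))=-W_i^2\,N_i$. Hence, for every smooth vector field $Y$ with compact support in $\HH^{n+1}\setminus\bar\Omega$,
$$
\int W_i^2\,\langle N_i,Y\rangle=\int W_i\,(\dv Y-\langle N_i,\nabla_{N_i}Y\rangle)\to\int|\nabla u|\,(\dv Y-\langle\nu,\nabla_\nu Y\rangle)=\int|\nabla u|^2\,\langle\nu,Y\rangle.
$$
In the last step, we have used the coarea formula and \eqref{weak H}. We see that $W_i^2\,\nu\to|\nabla u|^2\,\nu$ weakly-$*$. This gives the second statement on $\{\nabla u\neq0\}$. On $\{\nabla u=0\}$, it has been shown above.
\end{proof}

\end{document}
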